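\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Sobolev inequalities and controlled coarse homology: a short proof by matching}

\noindent\textbf{Abstract.}
Koivisto proved that a quasiconvex uniform space with a local weak $(1,1)$-Poincar\'e inequality satisfies a weighted Sobolev inequality exactly when its fundamental class vanishes in controlled coarse homology. We give a short, self-contained proof. Evaluated on a cut-off function, the Sobolev inequality becomes Hall's marriage condition, and the orbits of the resulting matching form a chain that bounds the fundamental class.

\medskip
\noindent\textbf{Mathematics subject classification (2020):} Primary 53C23, 30L99; Secondary 46E36, 05D15.

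\medskip
\noindent\textbf{Key words:} Controlled coarse homology, Sobolev inequalities, marriage theorem.

\section{Introduction}

Let $(X,d,\mu)$ be a non-empty metric space with a Borel regular measure. We assume throughout that it is \emph{uniform}: for some non-decreasing $f,g\colon(0,\infty)\to(0,\infty)$, all open balls satisfy $f(r)\le\mu(B(x,r))\le g(r)$. By a \emph{control function} we mean a non-decreasing $\varrho\colon[0,\infty)\to[1,\infty)$ with $\varrho(0)=1$ such that, for suitable constants $L(r)$,
\begin{equation}
\varrho(t+r)\le L(r)\varrho(t)\qquad(t,r>0). \tag{$\varrho_1$}\label{rho}
\end{equation}
The papers \cite{K,NS} also require $\varrho(rt)\le M(r)\varrho(t)$, which we shall not need. The \emph{weighted Sobolev inequality} asks for a point $o\in X$ and a constant $C_S>0$ with
\begin{equation}
\int_X|u|\,d\mu\le C_S\int_X|\nabla u|\,\varrho(d(o,\cdot))\,d\mu \tag{$S^\varrho_{1,1}$}\label{S}
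\end{equation}
for all boundedly supported $u$ in the Newton--Sobolev space $N^{1,1}(X)$. We take real-valued representatives, and $|\nabla u|$ is the minimal $1$-weak upper gradient, so $|\nabla u|\le h$ almost everywhere for each integrable upper gradient $h$ of $u$; see \cite{HKST}.

Block and Weinberger \cite{BW} characterised non-amenability homologically. Nowak and \v{S}pakula \cite{NS} extended this to weighted isoperimetric inequalities on discrete spaces by introducing the controlled coarse homology $H^\varrho_*$. Our purpose is to give a simpler proof of the metric measure version, which is due to Koivisto \cite[Theorem A]{K}.

\begin{mainA}
Suppose that the uniform space $(X,d,\mu)$ is quasiconvex and supports a local weak $(1,1)$-Poincar\'e inequality. For every control function $\varrho$ and every quasi-lattice $\Gamma\subseteq X$, the inequality \eqref{S} holds if and only if $[\Gamma]=0$ in $H_0^\varrho(\Gamma)$.
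\end{mainA}

The homological notation is explained in Section \ref{tools}, and the further equivalent conditions found in \cite{K} are included in Theorem \ref{full}. A set $\Gamma\subseteq X$ is an \emph{$R$-cobounded quasi-lattice} if the balls $B(p,R)$, $p\in\Gamma$, cover $X$ and there are numbers $N(r)$ with $\#(\Gamma\cap B(x,r))\le N(r)$ for all $x\in X$ and $r>0$. \emph{Quasiconvexity} means that, for some $Q\ge1$, any two points $x,y$ are joined by a path of length at most $Qd(x,y)$. The \emph{local weak $(1,1)$-Poincar\'e inequality} provides $C_P,R_P>0$ and $\tau\ge1$ such that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le\frac{C_P\,r}{\mu(B(x,\tau r))}\int_{B(x,\tau r)}|\nabla u|\,d\mu
\]
for $u\in N^{1,1}(X)$ and $B=B(x,r)$ with $r\le R_P$. Here $u_B$ is the mean of $u$ over $B$.

One implication needs only uniformity. For quasiconvex spaces it is \cite[Theorem B]{K}.

\begin{mainB}
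If a uniform space satisfies \eqref{S}, then $[\Gamma]=0$ in $H_0^\varrho(\Gamma)$ for each of its quasi-lattices $\Gamma$.
\end{mainB}

The proof in \cite{K} first compares \eqref{S} with an inequality on a fine net, using ball averages and a Lipschitz partition of unity. It then gives the net a graph metric and applies \cite[Lemma 4.1, Theorem 4.2]{NS}, which rest on a co-area argument and on duality. Finally it transports the vanishing to other quasi-lattices along quasi-isometries, using a further lemma of \cite{NS} that rounds real chains to integral ones. Recently Okuda and Shioya \cite[Corollary 5.7]{OS} reproved and generalised the discrete theorem of \cite{NS}, also without the second condition on $\varrho$. They use the transshipment theorem for finite networks and Tychonoff's theorem, and do not treat \eqref{S}.

Our proof stays on the given quasi-lattice with its given metric. For Theorem B, put at each $p\in\Gamma$ a full hotel whose number of rooms is a large multiple of $\varrho(d(o,p))$, and let one new guest arrive at every hotel. By \eqref{S} and the marriage theorem, everybody can be given a room nearby. Each newcomer displaces a guest, who displaces another, and these moves form the required chain. There is no partition of unity, co-area formula, duality, compactness argument, rounding or quasi-isometry invariance. We include the few lines that prove the marriage theorem, so that nothing is quoted beyond the basic properties of $N^{1,1}(X)$ recalled above.

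The ingredients have well-known precedents. The marriage theorem is a standard tool in the study of non-amenable spaces \cite{DSS,W}, and replacing a vertex by several copies is an old device in matching theory \cite{HV}. The displacement sequences are the \emph{tails} of \cite[Lemma 2.4]{BW}, used also in \cite{NS}. Our proof of the converse implication condenses the ball-averaging argument of \cite{K}, a method that goes back to Kanai \cite{Ka} and Coulhon and Saloff-Coste \cite{CS}; see also \cite{T} and \cite[Section 6]{F}. What we add is the direct passage from the weighted Sobolev inequality to a matching, and the resulting removal of the intermediate steps.

\section{Tools: controlled chains and matchings}\label{tools}

An $r$-separated subset of a ball $B(x,s)$ has at most
\begin{equation}\label{pack}
g(s+r)/f(r/2)
\end{equation}
points, since the balls of radius $r/2$ around them are disjoint and lie in $B(x,s+r)$. Hence every maximal $r$-separated subset of $X$ is a quasi-lattice, and Theorem A is never vacuous.

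From now on $\Gamma$ is an arbitrary $R$-cobounded quasi-lattice, and $p,q$ denote points of $\Gamma$. Bounded subsets of $\Gamma$ are finite, so $\Gamma$ is countable. Put $w(x)=\varrho(d(o,x))$. After enlarging $L(r)$ to be at least $\varrho(r)$, inequality \eqref{rho} holds for $t=0$ too. It follows that moving $o$ changes $w$ by at most a bounded factor, and that
\begin{equation}\label{w}
1\le w(x)\le L(r)\,w(y)\qquad\text{if }d(x,y)\le r.
\end{equation}
We write $\lesssim$ for an inequality up to a constant factor that is independent of the points, finite sets and test functions $u,v$ involved.

Only degrees $0$ and $1$ of the complex of \cite{NS} are needed. A \emph{controlled $0$-chain} is a function $b\colon\Gamma\to\mathbb R$ with $|b(p)|\lesssim w(p)$. A \emph{controlled $1$-chain} is an alternating function $c\colon\Gamma^2\to\mathbb R$ with $|c(p,q)|\lesssim\max\{w(p),w(q)\}$ that vanishes for $d(p,q)>P$, where $P$ depends on $c$. The rule $\partial[p,q]=[q]-[p]$ reads
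\[
\partial c(p)=\sum_q\bigl(c(q,p)-c(p,q)\bigr).
\]
The group $H_0^\varrho(\Gamma)$ consists of controlled $0$-chains modulo boundaries of controlled $1$-chains, and the \emph{fundamental class} $[\Gamma]$ is the class of the constant function $1$.

For $P>0$, call a function $c\colon\Gamma^2\to\mathbb R$, alternating or not, a \emph{$P$-flow} if
\[
\partial c=1,\qquad |c(p,q)|\lesssim w(p),\qquad c(p,q)=0\ \text{ for }d(p,q)>P.
\]

\begin{lemma}\label{flow}
We have $[\Gamma]=0$ if and only if a $P$-flow exists for some $P$. If a $P$-flow exists, then all finitely supported $v\colon\Gamma\to\mathbb R$ satisfy
\begin{equation}
\sum_p|v(p)|\lesssim\sum_{d(p,q)\le P}|v(p)-v(q)|\,w(p). \tag{$D_P$}\label{D}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{w}, because $c$ and its alternating part $\frac12(c(p,q)-c(q,p))$ have the same boundary. The second follows by rearranging a finite sum:
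\[
\sum_p|v(p)|=\sum_p|v(p)|\,\partial c(p)=\sum_{p,q}c(p,q)\bigl(|v(q)|-|v(p)|\bigr).\qedhere
\]
\end{proof}

The next lemma is the marriage theorem of P.~Hall, as extended to infinite families by M.~Hall \cite{H}. The argument is Rado's \cite{R}.

\begin{lemma}\label{hall}
Let $(A_t)_{t\in T}$ be a countable family of finite sets, and write $A(I)=\bigcup_{t\in I}A_t$. If $\#A(I)\ge\#I$ for all finite $I\subseteq T$, then there is an injective map $\phi$ on $T$ with $\phi(t)\in A_t$ for all $t$.
\end{lemma}

\begin{proof}
If $A_t$ contains distinct elements $x_1,x_2$, then one of them can be deleted from $A_t$ without destroying the hypothesis. Otherwise there are finite $I_1,I_2\subseteq T\setminus\{t\}$ such that $U_k=A(I_k)\cup(A_t\setminus\{x_k\})$ has at most $\#I_k$ elements for $k=1,2$. Since $U_1\cup U_2=A(I_1\cup I_2\cup\{t\})$ and $U_1\cap U_2\supseteq A(I_1\cap I_2)$, we get the contradiction
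\[
\#I_1+\#I_2\ge\#(U_1\cup U_2)+\#(U_1\cap U_2)\ge\#(I_1\cup I_2)+1+\#(I_1\cap I_2).
\]
Now shrink the sets $A_t$, one after another, to singletons $\{\phi(t)\}$. The hypothesis holds at every stage, so no two of these singletons coincide.
\end{proof}

\section{Uniform spaces, averaging, and matching}

\subsection{Averaging: from discrete to smooth}

\begin{proposition}\label{average}
Suppose that $X$ is quasiconvex and supports a local weak $(1,1)$-Poincar\'e inequality. If \eqref{D} holds for some $P>0$, then so does \eqref{S}.
\end{proposition}

\begin{proof}
Let $u\in N^{1,1}(X)$ have bounded support. Put $r=R_P/2$ and
\[
a(x)=\frac1{\mu(B(x,r))}\int_{B(x,r)}|u|\,d\mu,\qquad v(p)=\sup_{x\in B(p,R)}a(x).
\]
The function $v$ is bounded by $\|u\|_1/f(r)$ and has finite support. The balls of radius $r$ around a maximal $r$-separated subset of $B(p,R)$ cover $B(p,R)$. Their number is bounded by \eqref{pack}, and the integral of $|u|$ over each is at most $g(r)v(p)$. Therefore
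\begin{equation}\label{mass}
\int_X|u|\,d\mu\lesssim\sum_pv(p).
\end{equation}

If $d(x,y)\le r$, then $B(x,r)$ and $B(y,r)$ lie in $B=B(x,R_P)$. Comparing both $a(x)$ and $a(y)$ with $|u_B|$ and applying the Poincar\'e inequality gives
\begin{equation}\label{step}
|a(x)-a(y)|\le\frac2{f(r)}\int_B|u-u_B|\,d\mu\lesssim\int_{B(x,\tau R_P)}|\nabla u|\,d\mu.
\end{equation}
Let $\ell=P+R$ and $s=(2Q+1)\ell+\tau R_P$. Any two points of $B(p,\ell)$ are joined by a path of length at most $2Q\ell$. Cut it into $\lceil2Q\ell/r\rceil$ pieces of length at most $r$ and apply \eqref{step} to the ends of each piece. All balls that occur lie in $B(p,s)$. For $d(p,q)\le P$ we thus obtain
\[
|v(p)-v(q)|\le\sup_{x,y\in B(p,\ell)}|a(x)-a(y)|\lesssim\int_{B(p,s)}|\nabla u|\,d\mu.
\]
For each $p$ there are at most $N(\ell)$ such $q$. Hence \eqref{mass}, \eqref{D} and \eqref{w} yield
\[
\int_X|u|\,d\mu\lesssim\sum_pw(p)\int_{B(p,s)}|\nabla u|\,d\mu\le L(s)N(s)\int_X|\nabla u|\,w\,d\mu.\qedhere
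\]
\end{proof}

\subsection{Matching: from smooth to discrete}

\begin{proposition}\label{match}
If \eqref{S} holds, then $\Gamma$ carries an integer-valued $3R$-flow.
\end{proposition}

\begin{proof}
For a non-empty finite $F\subseteq\Gamma$, let $F^+=\{q\in\Gamma: d(q,F)<3R\}$ and
\[
u(x)=\min\bigl\{1,\max\{0,\,2-d(x,F)/R\}\bigr\}.
\]
This function is $R^{-1}$-Lipschitz, has bounded support, and is locally constant outside the closed set $E=\{x: R\le d(x,F)\le2R\}$. So $R^{-1}\chi_E$ is an upper gradient of $u$. The balls $B(p,R)$ with $p\in F$ overlap at most $N(R)$ times, and $u=1$ on them. They miss $E$, so $E$ is covered by the balls $B(q,R)$ with $q\in F^+\setminus F$. By \eqref{S} and \eqref{w},
\[
\frac{f(R)}{N(R)}\,\#F\le\int_Xu\,d\mu\le\frac{C_S}R\int_Ew\,d\mu\le\frac{C_SL(R)g(R)}R\sum_{q\in F^+\setminus F}w(q).
\]
Thus $\#F\le\sum_{q\in F^+\setminus F}m(q)$, where $m(q)=\lceil Kw(q)\rceil$ and $K>0$ is independent of $F$. Adding $\sum_{p\in F}m(p)$ to both sides gives
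\begin{equation}\label{rooms}
\sum_{p\in F}\bigl(m(p)+1\bigr)\le\sum_{q\in F^+}m(q).
\end{equation}

This is a marriage condition. Let
\[
T=\{(p,i)\in\Gamma\times\mathbb Z: 0\le i\le m(p)\},\qquad T_0=\Gamma\times\{0\},
\]
let $\pi\colon T\to\Gamma$ be the projection, and for $t\in T$ consider the finite set
\[
A_t=\{t'\in T\setminus T_0: d(\pi(t),\pi(t'))<3R\}.
\]
If $I\subseteq T$ is finite and non-empty and $F=\pi(I)$, then the left side of \eqref{rooms} is at least $\#I$ and the right side equals $\#A(I)$. Lemma \ref{hall} therefore gives an injection $\phi\colon T\to T\setminus T_0$ with $\phi(t)\in A_t$.

The set $O=\bigcup_{k\ge0}\phi^k(T_0)$ is the disjoint union of $T_0$ and $\phi(O)$. Define
\[
c(p,q)=\#\{t\in O:\ \pi(\phi(t))=p,\ \pi(t)=q\}.
\]
Then $c(p,q)=0$ for $d(p,q)\ge3R$. Since $\phi$ is injective, we have $c(p,q)\le m(p)\le(K+1)w(p)$ and
\[
\partial c(p)=\#\bigl(O\cap\pi^{-1}(p)\bigr)-\#\bigl(\phi(O)\cap\pi^{-1}(p)\bigr)=\#\bigl(T_0\cap\pi^{-1}(p)\bigr)=1.\qedhere
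\]
\end{proof}

\subsection{Linking $H_0^\varrho$ with $(S^\varrho_{1,1})$}

When $\Gamma$ is a sufficiently fine maximal $R$-separated set, conditions (2) and (3) below are the discrete inequalities of \cite[Section 3.3]{K}.

\begin{theorem}\label{full}
Under the hypotheses of Theorem A, let $\Gamma$ be any $R$-cobounded quasi-lattice and write $w(p,q)=\max\{w(p),w(q)\}$. The following are equivalent:
\begin{enumerate}
\item[(1)] the inequality \eqref{S} holds;
\item[(2)] all finitely supported $v\colon\Gamma\to\mathbb R$ satisfy
\[
\sum_p|v(p)|\,\mu(B(p,R))\lesssim\sum_{d(p,q)\le3R}|v(p)-v(q)|\,w(p,q)\,\mu(B(p,R));
\]
\item[(3)] all finitely supported $v\colon\Gamma\to\mathbb R$ satisfy
\[
\sum_p|v(p)|\lesssim\sum_{d(p,q)\le3R}|v(p)-v(q)|\,w(p,q);
\]
\item[(4)] $[\Gamma]=0$ in $H_0^\varrho(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The volumes $\mu(B(p,R))$ lie between $f(R)$ and $g(R)$, and $w(p)\le w(p,q)\le L(3R)w(p)$ for $d(p,q)\le3R$. So conditions (2) and (3) are both equivalent to $(D_{3R})$. By Proposition \ref{match} and Lemma \ref{flow}, condition (1) implies the other three. Conversely, each of those three gives \eqref{D} for some $P$, the last one by Lemma \ref{flow}. Proposition \ref{average} then gives condition (1).
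\end{proof}

This proves Theorem A. As \eqref{S} does not involve $\Gamma$, the fundamental class vanishes for one quasi-lattice if and only if it vanishes for all of them. Theorem B follows from Proposition \ref{match} and Lemma \ref{flow}, which use neither quasiconvexity nor the Poincar\'e inequality.

\begin{thebibliography}{99}

\bibitem{BW} J.~Block and S.~Weinberger. Aperiodic tilings, positive scalar curvature and amenability of spaces. \emph{J. Amer. Math. Soc.}, 5:907--918, 1992.

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste. Vari\'et\'es riemanniennes isom\'etriques \`a l'infini. \emph{Rev. Mat. Iberoam.}, 11:687--726, 1995.

\bibitem{DSS} W.~A. Deuber, M.~Simonovits, and V.~T. S\'os. A note on paradoxical metric spaces. \emph{Studia Sci. Math. Hungar.}, 30:17--23, 1995.

\bibitem{F} K.~F\"assler, E.~Le Donne, S.~Nicolussi Golo, A.~Ottazzi, and P.~Pansu. Quasi-conformal VS quasi-isometric equivalence in spaces with controlled growth. arXiv:2510.12161, 2025.

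\bibitem{H} M.~Hall, Jr. Distinct representatives of subsets. \emph{Bull. Amer. Math. Soc.}, 54:922--926, 1948.

\bibitem{HV} P.~R. Halmos and H.~E. Vaughan. The marriage problem. \emph{Amer. J. Math.}, 72:214--215, 1950.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson. \emph{Sobolev Spaces on Metric Measure Spaces}. Cambridge University Press, 2015.

\bibitem{Ka} M.~Kanai. Rough isometries, and combinatorial approximations of geometries of non-compact Riemannian manifolds. \emph{J. Math. Soc. Japan}, 37:391--413, 1985.

\bibitem{K} J.~Koivisto. Characterising Sobolev inequalities by controlled coarse homology and applications for hyperbolic spaces. \emph{Rev. Mat. Iberoam.}, 34:1055--1070, 2018. Numbering follows arXiv:1402.5816.

\bibitem{NS} P.~W. Nowak and J.~\v{S}pakula. Controlled coarse homology and isoperimetric inequalities. \emph{J. Topol.}, 3:443--462, 2010.

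\bibitem{OS} T.~Okuda and T.~Shioya. Boundary criterion in measured coarse geometry. arXiv:2612.10451, 2026.

\bibitem{R} R.~Rado. Note on the transfinite case of Hall's theorem on representatives. \emph{J. London Math. Soc.}, 42:321--324, 1967.

\bibitem{T} R.~Tessera. Large scale Sobolev inequalities on metric measure spaces and applications. \emph{Rev. Mat. Iberoam.}, 24:825--864, 2008.

\bibitem{W} K.~Whyte. Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture. \emph{Duke Math. J.}, 99:93--112, 1999.

\end{thebibliography}

\end{document}
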